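\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\begin{document}
\pagestyle{plain}

\title{A direct proof that strong K-stability implies asymptotic Chow-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mabuchi and Nitta proved that a polarized algebraic manifold which is strongly K-stable relative to an algebraic torus is asymptotically Chow-stable relative to that torus. We give a short proof based on the convexity of the Chow norm and the polar decomposition of matrices. One inequality yields both the closedness of the orbit and the finiteness of the isotropy group. No criterion of Hilbert-Mumford type is needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a connected complex projective manifold of dimension $n$, polarized by a very ample line bundle $L$, and $T\subset\operatorname{Aut}(X)$ is an algebraic torus, possibly trivial. Our aim is a direct proof of the following theorem of Mabuchi and Nitta \cite{MN}.

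\medskip\noindent
{\bf Main Theorem.}
{\em Strong K-stability of $(X,L)$ relative to $T$ implies its asymptotic Chow-stability relative to $T$.}

\medskip
The proof in \cite{MN} shows that the Chow weights are negative, and obtains a closed orbit from a criterion of Hilbert-Mumford type (\cite{M1}, Theorem 3.2). The isotropy group is then treated by a second argument, which uses Matsushima's reductivity theorem, the conjugacy of maximal tori in $\operatorname{Aut}(X)$, and a bound coming from the Bergman kernel expansion (\cite{M2}, Section 3).

We use none of these results. Since strong K-stability is a condition on all sequences of test configurations, it bounds the slope of the logarithm of the Chow norm at one {\it finite} time, common to all nontrivial test configurations of large exponent. Such a bound passes by continuity from rational to real directions. This makes the Chow norm proper on the group, and the theorem follows.

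The sequence argument in Step 1 below is a variant of Step 1 in \cite{MN}. Slopes at finite times and rational approximation of directions also occur in Sections 3 and 4 of \cite{M3}, where the Main Theorem for trivial $T$ is an input. Deducing properness from convexity and the polar decomposition is a standard device of Kempf-Ness theory (cf.~\cite{KN}, \cite{Mu}).

Sections 2--4 recall the definitions of \cite{MN} and verify two standard facts. The proof itself is Section 5.

\section{Relative Chow-stability}

Fix a Hermitian metric $h$ for $L$ such that $\omega:=c_1(L;h)$ is a K\"ahler form invariant under the maximal compact subgroup of $T$. Any of the metrics allowed in \cite{MN} will do. For each integer $\ell\geq 1$, we give $V_\ell:=H^0(X,L^{\otimes\ell})$ the $L^2$-metric $\rho_\ell$ defined by $h^{\otimes\ell}$ and $\omega^n$.

Lifting $\operatorname{Lie}(T)$ to $L$ and taking traceless parts on $V_\ell$, we get a Lie algebra $\mathfrak t_\ell\subset\mathfrak{sl}(V_\ell)$. It is spanned by commuting Hermitian endomorphisms $y_1,\dots,y_p$ with integer eigenvalues. With $y_0:=\operatorname{id}$, put
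$$
\mathfrak t_\ell^\perp\;:=\;\{\,u\in\operatorname{End}(V_\ell)\,;\ [u,y_i]=0,\ \operatorname{Tr}(uy_i)=0\ \text{ for }0\leq i\leq p\,\},
$$
and let $T_\ell^\perp$ be the connected algebraic subgroup of $\operatorname{SL}(V_\ell)$ with this Lie algebra. The joint eigenspaces of the $y_i$ give an orthogonal decomposition $V_\ell=\bigoplus_k V_{\ell,k}$, where $y_i$ acts on $V_{\ell,k}$ as an integer $a_{ik}$. Thus $\mathfrak t_\ell^\perp$ consists of the block diagonal endomorphisms $u=(u_k)$ satisfying
$$
\sum_k a_{ik}\operatorname{Tr}u_k\;=\;0,\qquad i=0,1,\dots,p.
\leqno{(2.1)}
$$
We write $\mathfrak p_\ell$ for the real vector space of Hermitian elements of $\mathfrak t_\ell^\perp$, and $(\mathfrak t_\ell^\perp)_{\mathbb Z}$ for the set of elements of $\mathfrak p_\ell$ with integer eigenvalues.

\medskip\noindent
{\bf Lemma 2.2.}
{\em {\rm (1)} Every $g\in T_\ell^\perp$ has the form $\kappa e^x$ with $\kappa\in\operatorname{SU}(V_\ell)$ and $x\in\mathfrak p_\ell$.

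\noindent
{\rm (2)} The elements with rational eigenvalues are dense in $\mathfrak p_\ell$.}

\medskip\noindent
{\em Proof.}
(1) The element $g=(g_k)$ is block diagonal. By (2.1), each character $\prod_k(\det g_k)^{a_{ik}}$ of the connected group $T_\ell^\perp$ has zero differential, and so is trivial. The endomorphism $x:=\frac12\log(g^*g)$ is Hermitian and block diagonal, with $\operatorname{Tr}x_k=\log|\det g_k|$. Hence $x$ satisfies (2.1), and $\kappa:=ge^{-x}$ lies in $\operatorname{SU}(V_\ell)$.

(2) Diagonalize a given element of $\mathfrak p_\ell$ by orthonormal bases of the $V_{\ell,k}$. For real diagonal matrices, (2.1) is a homogeneous linear system with integer coefficients, so its rational solutions are dense among the real ones.
\qed

\medskip
Let $X_\ell\subset\mathbb P^*(V_\ell)$ be the image of the Kodaira embedding, and $d_\ell$ its degree. Its Chow form $\hat X_\ell$ is a nonzero element of $W_\ell^*:=\{\operatorname{Sym}^{d_\ell}(V_\ell^*)\}^{\otimes n+1}$. This is the space of polynomials $w$ in $\sigma=(\sigma_0,\dots,\sigma_n)\in V_\ell^{n+1}$ which are homogeneous of degree $d_\ell$ in each $\sigma_i$. The group $\operatorname{SL}(V_\ell)$ acts on it by $(g\cdot w)(\sigma)=w(g^{-1}\sigma)$.

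\medskip\noindent
{\em Definition\/ $2.3$.}
We say that $(X,L^{\otimes\ell})$ is {\it Chow-stable relative to $T$} when $T_\ell^\perp\cdot\hat X_\ell$ is closed in $W_\ell^*$ and only finitely many elements of $T_\ell^\perp$ preserve the line $\mathbb C\hat X_\ell$. When this holds for all sufficiently large $\ell$, we say that $(X,L)$ is {\it asymptotically Chow-stable relative to $T$}.

\section{Test configurations and the Chow norm}

Each $u\in(\mathfrak t_\ell^\perp)_{\mathbb Z}$ defines a one-parameter group $\psi_u:\mathbb C^*\to T_\ell^\perp$ by $\psi_u(e^z)=e^{zu}$. Take the closure of $\bigcup_{t\neq0}\{t\}\times\psi_u(t)X_\ell$ in $\mathbb A^1\times\mathbb P^*(V_\ell)$. Together with the hyperplane bundle and $\psi_u$, it forms the {\it test configuration $\mu_u$ of exponent $\ell$}, which is called {\it trivial} when $u=0$.

Up to a positive constant factor, which plays no role here, Zhang's {\it Chow norm} (cf.~\cite{Zh}) is given by
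$$
\log\|w\|_{\operatorname{CH}}\;=\;\int_{S^{n+1}}\log|w(\sigma)|\,d\nu(\sigma),
\qquad 0\neq w\in W_\ell^*.
\leqno{(3.1)}
$$
Here $S^{n+1}$ is the product of $n+1$ copies of the unit sphere of $(V_\ell,\rho_\ell)$, and $\nu$ is the product of their invariant probability measures. By (3.1), the Chow norm is invariant under $\operatorname{SU}(V_\ell)$, is bounded on bounded sets, and satisfies $\|cw\|_{\operatorname{CH}}=|c|\,\|w\|_{\operatorname{CH}}$ for $c\in\mathbb C$. Put
$$
\phi_\ell(g)\;:=\;\log\|g\cdot\hat X_\ell\|_{\operatorname{CH}},\qquad g\in\operatorname{SL}(V_\ell).
$$
The next fact is well known (cf.~\cite{Zh}; \cite{M1}, Section 4), and is already needed for the definition of strong K-stability to make sense.

\medskip\noindent
{\bf Lemma 3.2.}
{\em The function $\phi_\ell$ is smooth, and $\phi_\ell(e^{sv})$ is convex in $s\in\mathbb R$ for every $v\in\mathfrak p_\ell$.}

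\medskip\noindent
{\em Proof.}
By homogeneity, replacing $\nu$ by the standard Gaussian measure on $V_\ell^{n+1}$ changes (3.1) by an additive constant. The substitution $\sigma=g\tau$ has Jacobian $1$. So, up to additive and multiplicative constants, $\phi_\ell(g)$ equals
$$
\int_{V_\ell^{n+1}}\log|\hat X_\ell(\tau)|\;e^{-|g\tau|^2}\,d\tau,
$$
which is smooth in $g$ by differentiation under the integral sign.

By (3.1), the function $z\mapsto\phi_\ell(e^{zv})$ on $\mathbb C$ is an average of logarithms of moduli of entire functions, hence subharmonic. By unitary invariance it depends only on $\operatorname{Re}z$. It is therefore convex in $\operatorname{Re}z$.
\qed

\section{Strong relative K-stability}

For $u\in\mathfrak p_\ell$ with eigenvalues $b_\alpha$, counted with multiplicity, put
$$
|u|_1\;:=\;\ell^{-n-1}\sum_\alpha|b_\alpha|,\qquad
|u|_\infty\;:=\;\ell^{-1}\max_\alpha|b_\alpha|.
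$$
Note that $\ell^n|u|_1\geq|u|_\infty$. To $0\neq u\in(\mathfrak t_\ell^\perp)_{\mathbb Z}$ we attach the function
$$
f_u(s)\;:=\;\frac{\phi_\ell(e^{sv})}{\ell^n|v|_1},\qquad\text{where }\ v:=u/|u|_\infty,
\leqno{(4.1)}
$$
while for $u=0$ we take $f_u$ to be constant. By Lemma 3.2, the derivative $\dot f_u$ is non-decreasing.

Consider a sequence of test configurations $\mu_j=\mu_{u_j}$, where $u_j\in(\mathfrak t_{\ell_j}^\perp)_{\mathbb Z}$ and $\ell_j\to\infty$. Its {\it Donaldson-Futaki invariant} (cf.~\cite{M2}) is
$$
F_1(\{\mu_j\})\;:=\;\lim_{s\to-\infty}\,\liminf_{j\to\infty}\,\dot f_{u_j}(s).
$$

\noindent
{\em Definition\/ $4.2$.}
We say that $(X,L)$ is {\it strongly K-stable relative to $T$} when every such sequence satisfies $F_1(\{\mu_j\})\leq0$, with equality only if $u_j=0$ for all sufficiently large $j$.

\section{Proof of Main Theorem}

Assume that $(X,L)$ is strongly K-stable relative to $T$. We first extract a uniform bound for the slopes, and then integrate it.

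\medskip\noindent
{\em Step\/ $1$.}
We claim that there is a positive integer $m$ such that
$$
\dot f_u(-m)\;\leq\;-1/m
\qquad\text{for all $\ell\geq m$ and all $0\neq u\in(\mathfrak t_\ell^\perp)_{\mathbb Z}$.}
\leqno{(5.1)}
$$
Otherwise, for every positive integer $j$ there are $\ell_j\geq j$ and $0\neq u_j\in(\mathfrak t_{\ell_j}^\perp)_{\mathbb Z}$ with $\dot f_{u_j}(-j)>-1/j$. For any fixed $s$, monotonicity gives $\dot f_{u_j}(s)>-1/j$ as soon as $j\geq-s$. Hence $F_1(\{\mu_{u_j}\})\geq0$. Since no $u_j$ vanishes, this contradicts Definition 4.2.

\medskip\noindent
{\em Step\/ $2$.}
Fix $\ell\geq m$, and write $\phi:=\phi_\ell$ and $G:=T_\ell^\perp$. Let $v=u/|u|_\infty$ with $0\neq u\in(\mathfrak t_\ell^\perp)_{\mathbb Z}$. Since $\ell^n|v|_1\geq1$, we see from (4.1) and (5.1) that the convex function $s\mapsto\phi(e^{sv})$ has slope at most $-1/m$ for $s\leq-m$. Thus
$$
\phi(e^{-rv})\;\geq\;\phi(e^{-mv})+\frac{r-m}{m},\qquad r\geq m.
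\leqno{(5.2)}
$$
By Lemma 2.2\,(2), such $v$ are dense in $\{v\in\mathfrak p_\ell\,;\,|v|_\infty=1\}$. By continuity, (5.2) holds on this whole sphere.

Let $C$ be the minimum of $\phi(e^x)$ on the compact ball $\{x\in\mathfrak p_\ell\,;\,|x|_\infty\leq m\}$. Then for all $\kappa\in\operatorname{SU}(V_\ell)$ and $x\in\mathfrak p_\ell$,
$$
\phi(\kappa e^x)\;=\;\phi(e^x)\;\geq\;\frac{|x|_\infty}{m}+C-1.
\leqno{(5.3)}
$$
Indeed, this is clear for $x$ in the ball, and for other $x$ it follows from (5.2) with $r=|x|_\infty$ and $v=-x/r$. By (5.3) and Lemma 2.2\,(1), the closed set
$$
B_a\;:=\;\{\,g\in G\,;\,\phi(g)\leq a\,\}
$$
is compact for every $a\in\mathbb R$. Both conditions of Definition 2.3 follow from this.

First, suppose that $g_j\cdot\hat X_\ell\to w$ in $W_\ell^*$, with $g_j\in G$. The Chow norms of these points are bounded, so all $g_j$ lie in one $B_a$. A subsequence then converges to some $g\in G$, and $w=g\cdot\hat X_\ell$. Hence the orbit is closed. Being constructible, it is Zariski closed as well.

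Second, let $H$ be the algebraic subgroup of $G$ preserving $\mathbb C\hat X_\ell$, and put $a:=\phi(\operatorname{id})$. If $g\cdot\hat X_\ell=c\hat X_\ell$, then $\phi(g^{\pm1})=a\pm\log|c|$, so that $g$ or $g^{-1}$ lies in $B_a$. Thus $H\subset B_a\cup B_a^{-1}$ is a compact affine algebraic set, and is therefore finite.

Hence $(X,L^{\otimes\ell})$ is Chow-stable relative to $T$ for every $\ell\geq m$.
\qed

\begin{thebibliography}{MN}

\bibitem[KN]{KN}
G.~Kempf and L.~Ness, {\it The length of vectors in representation spaces}, in: Algebraic Geometry (Copenhagen, 1978), Lecture Notes in Math. {\bf 732}, Springer, 1979, 233--243.

\bibitem[M1]{M1}
T.~Mabuchi, {\it Stability of extremal K\"ahler manifolds}, Osaka J. Math. {\bf 41} (2004); arXiv:math/0404211.

\bibitem[M2]{M2}
T.~Mabuchi, {\it The Donaldson-Futaki invariant for sequences of test configurations}, arXiv:1307.1957.

\bibitem[M3]{M3}
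T.~Mabuchi, {\it The Yau-Tian-Donaldson conjecture for general polarizations}, arXiv:1307.3623.

\bibitem[MN]{MN}
T.~Mabuchi and Y.~Nitta, {\it Strong K-stability and asymptotic Chow-stability}, arXiv:1307.1959.

\bibitem[Mu]{Mu}
I.~Mundet i Riera, {\it A Hilbert-Mumford criterion for polystability in Kaehler geometry}, arXiv:0804.1067.

\bibitem[Zh]{Zh}
S.~Zhang, {\it Heights and reductions of semi-stable varieties}, Compositio Math. {\bf 104} (1996), 77--105.

\end{thebibliography}

\end{document}
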